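\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

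\begin{document}

\title[On Length-Saturation for Punctured Covers]
{On Length-Saturation for Punctured Covers of the Modular Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Kontorovich and Zhang that a linear form on a punctured, Zariski dense subgroup of $\SL_2(\Z)$ takes almost all of its admissible values, with an effective power savings. The proof is a second moment estimate for a family of arithmetic progressions whose moduli have no small prime factors.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gam<\SL_2(\Z)$, so that $\Gam\backslash\mathbb H$ covers the modular surface. A hyperbolic element of $\Gam$ with trace $t$ gives a closed geodesic of length $2\cosh^{-1}(|t|/2)$. To find the lengths which occur on the cover is therefore to find the integers which occur as traces. Call an integer {\bf admissible} if, for every $q\ge1$, it is congruent mod $q$ to the trace of an element of $\Gam$. The local-global problem asks how many admissible integers really are traces.

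We suppose that $\Gam$ is {\bf punctured}, meaning that it contains a parabolic element. Write
$$
u(x):=\mat1x01,\qquad v(y):=\mat10y1,\qquad \Lam_P:=\langle u(P),v(P)\rangle .
$$
If $u(P)\in\Gam$, then each $\gamma=\smat abcd\in\Gam$ supplies a whole progression of traces,
\begin{equation}\label{eq:intro}
\tr\big(\gamma\, u(Px)\big)=a+d+Pcx\qquad(x\in\Z).
\end{equation}
Three examples show what can be expected of these progressions.

\medskip\noindent
{\bf Example 1:} For $\gamma\in\Lam_P$, the number $2-\tr\gamma=\det(\gamma-I)$ is divisible by $P^2$. Taking $\gamma=v(P)$ in \eqref{eq:intro} gives all of $2+P^2\Z$. So here one progression settles the problem (compare \cite[\S1]{KZ}).

\medskip\noindent
{\bf Example 2:} There are punctured, Zariski dense groups which miss some admissible integers; see \cite[\S1]{KZ}. As is observed there and in \cite[\S1.2]{Zhang}, finitely many progressions then miss a positive proportion of the admissibles. In general, then, the number of progressions used has to grow.

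\medskip\noindent
{\bf Example 3:} If an odd prime $p$ divides $c$, then every $t$ in \eqref{eq:intro} satisfies $t\equiv d+d^{-1}\pmod p$, so $t^2-4$ is a square mod $p$. All such progressions crowd into about half of the classes mod $p$. Thus progressions whose moduli share a prime are not independent.

\medskip

\begin{Def}[\cite{KZ}]
The cover is {\bf asymptotically length-saturating} if the proportion of admissible $t\in[-N,N]$ which are traces of hyperbolic elements of $\Gam$ tends to $1$ as $N\to\infty$.
\end{Def}

Our purpose is to give a simple proof of the following result.

\begin{thm}[Kontorovich--Zhang \cite{KZ}]\label{thm:main1}
If $\Gam<\SL_2(\Z)$ is punctured and Zariski dense, then $\Gam\backslash\mathbb H$ is asymptotically length-saturating. The proportion in question is $1+O(N^{-\Theta})$ for some $\Theta>0$, with effective constants.
\end{thm}

\begin{rmk}
Density-one theorems for thin subgroups of $\SL_2(\Z)$ begin with Bourgain and Kontorovich \cite{BK}. They treated forms $\gamma\mapsto\langle w_1,\gamma w_2\rangle$ on groups with no parabolics and critical exponent close to $1$. Zhang \cite{Zhang} did the same in the presence of parabolics, and \cite{KZ} then allowed every linear form and every punctured, Zariski dense group. All three papers use the circle method. The proof in \cite{KZ}, which is the only earlier one known to us, draws on expansion and the uniform spectral gap, infinite volume counting, an effective Nullstellensatz, bounds of Kloosterman, Weil and Burgess, and Landau's theorem on real zeros. We use none of these, nor strong approximation. Our only outside inputs are the fundamental lemma of the sieve for an interval of integers, and Mertens' estimate.
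\end{rmk}

\subsection{Methods}\

As in \cite{KZ}, the trace may be replaced by any linear form. Theorem \ref{thm:main1} is the case $\cL=\tr$ of the next statement, since every element with $|\tr\gamma|>2$ is hyperbolic.

\begin{thm}\label{thm:main2}
Let $\Gam<\SL_2(\Z)$ be punctured and Zariski dense, and let $\cL$ be a nonzero integral linear form in the matrix entries. Put $\cA:=\bigcap_{q\ge1}(\cL(\Gam)+q\Z)$. There is a $\Theta>0$ such that any $N$ consecutive integers include only $O(N^{1-\Theta})$ elements of $\cA\setminus\cL(\Gam)$. Moreover, as $N\to\infty$,
\begin{equation}\label{eq:ratio}
\frac{\#(\cL(\Gam)\cap[1,N])}{\#(\cA\cap[1,N])}=1+O(N^{-\Theta}).
\end{equation}
The exponent and implied constants depend only on $\Gam$ and $\cL$, and are effective.
\end{thm}

Formula \eqref{eq:ratio} is the main theorem of \cite{KZ}. The uniformity in the position of the interval comes at no extra cost.

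Zhang \cite[\S1]{Zhang} offered the heuristic that enough progressions like \eqref{eq:intro} should cover almost everything. We prove this directly, by selecting progressions which avoid the dependence seen in Example 3. If the progressions of $\gamma$ and $\gamma'$ meet, and a prime $p$ divides both $c$ and $c'$, then $d+d^{-1}\equiv d'+d'^{-1}\pmod p$, that is,
$$
p\mid(d-d')(dd'-1).
$$
The right side does not involve $c$ or $c'$. Now a second parabolic $v(P)$ moves $c$ through an arithmetic progression {\it while fixing $d$}. So we can keep $d\le T$, and sieve $c$ until it is (up to a fixed factor) free of primes below about $T^3$. Two progressions with $d\ne d'$ are then either disjoint or independent. The sieve costs only a factor of $\log T$, whereas the densities of the available progressions add up to a power of $T$. Chebyshev's inequality does the rest.

Several of the ingredients are old. The variance argument is Tur\'an's \cite{Turan}. Vaughan \cite{Vaughan} bounded the exceptional set for the Erd\H os--Straus equation by exhibiting many soluble classes to prime moduli, and the near independence of moduli without small prime factors is exploited in \cite{FFKPY}. Lemma \ref{lem:count} is an elementary form of Beardon's theorem \cite{Beardon} that a cusp forces the critical exponent above $1/2$. The polynomial \eqref{eq:bilinear}, which we need only at finitely many primes, is a variant of the one on which \cite{KZ} is built.

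\begin{rmk}
The exponent $\Theta$ produced below is very small, and we do not try to optimize it. The method says nothing about groups without parabolics.
\end{rmk}

\subsection*{Outline}\

In \S\ref{sec:prelim} we reduce to a single orbit of $\Lam_P$ and prove the divisibility above for a general form. Three preparatory results, on counting, sieving and bad primes, occupy \S\ref{sec:tech}. We build the family of progressions and bound its total density in \S\ref{sec:main}. The variance is estimated in \S\ref{sec:error}, which finishes the proof.

\subsection*{Notation}\

Both $f\ll g$ and $f=O(g)$ mean that $|f|$ is at most a constant times $g$. Constants may depend on the fixed groups, matrices and moduli, but never on the growing parameters or the position of an interval. A set $E\subset\Z$ is {\bf negligible} if, for some $\Theta>0$, any $N$ consecutive integers include $O(N^{1-\Theta})$ elements of $E$. Finite unions of negligible sets are negligible. If $E$ is negligible, so is $\{n\in\Z:Dn\in E\}$ for any fixed integer $D\ge1$.

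\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to Two Parabolics}\

Everything will follow from one statement about the groups $\Lam_P$.

\begin{thm}\label{thm:orbit}
Let $P\ge2$ be an integer, and let $X_0$ be a $2\times2$ integer matrix, of any determinant, with nonzero bottom row. Let $g$ be the gcd of that row, and put
$$
h:=P^2g.
$$
Then the integers $n\equiv\tr X_0\pmod h$ which are not traces of elements of $X_0\Lam_P$ form a negligible set, with effective constants.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main2}, assuming Theorem \ref{thm:orbit}]
Write $\cL(\gamma)=\tr(M\gamma)$, where $M\ne0$ is an integer matrix. The square of a parabolic in $\Gam$ is a nontrivial unipotent, fixing some nonzero $w_1\in\Z^2$. Since $\Gam$ preserves no line, some $\Gam$-conjugate of this unipotent fixes a vector $w_2\in\Z^2$ independent of $w_1$. Let $G$ be the matrix with columns $w_1,w_2$, and set $D:=|\det G|$. The integer matrix $DG^{-1}M$ is nonzero. After exchanging $w_1$ and $w_2$ if necessary, its bottom row $\rho$ is nonzero.

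Conjugation by $G$ turns the two unipotents into $u(x)$ and $v(y)$ with $x,y$ nonzero rationals. Taking powers, we find an integer $P\ge2$ with $\Lam_P\subset G^{-1}\Gam G$. For $\gamma\in\Gam$, consider the integer matrix
$$
X_\gamma:=DG^{-1}M\gamma G .
$$
Its trace is $D\cL(\gamma)$, and every element of $X_\gamma\Lam_P$ is of the form $X_{\gamma'}$ with $\gamma'\in\Gam$. Its bottom row is $\rho\gamma G\ne0$. Multiplying this row by the integer matrix $DG^{-1}\gamma^{-1}$ gives $D\rho$, so its gcd divides $D\gcd(\rho)$. Hence the modulus $h$ attached to $X_\gamma$ always divides
$$
m:=P^2D\gcd(\rho).
$$

Choose finitely many $\gamma_i\in\Gam$ whose values $\cL(\gamma_i)$ represent $\cL(\Gam)$ mod $m$. If $n\in\cL(\Gam)+m\Z$, then $Dn\equiv\tr X_{\gamma_i}\pmod m$ for some $i$. Theorem \ref{thm:orbit} then gives $Dn\in D\cL(\Gam)$, unless $n$ lies in a negligible set. So the outer sets in
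$$
\cL(\Gam)\ \subset\ \cA\ \subset\ \cL(\Gam)+m\Z
$$
differ by a negligible set. The largest of the three has at least $\lfloor N/m\rfloor$ elements in $[1,N]$, and both claims follow.
\end{proof}

\subsection{Setup of the Progressions}\

For the rest of the paper, we fix $P,X_0,g,h$ as in Theorem \ref{thm:orbit}, and write
$$
\cO:=X_0\Lam_P,\qquad \cT:=\{\tr X:X\in\cO\},\qquad \Delta:=\det X_0 .
$$
The entries of $X\in\cO$ are always called $\smat abcd$, and those of $X'$ carry primes. Every $X\in\cO$ has $ad-bc=\Delta$ and $\gcd(c,d)=g$. The two basic moves are
\begin{equation}\label{eq:moves}
Xu(x)=\mat a{b+ax}c{d+cx},\qquad Xv(y)=\mat{a+by}b{c+dy}d .
\end{equation}
The first of these shows that
\begin{equation}\label{eq:prog}
\tr X+Pc\,\Z\ \subset\ \cT\qquad\text{for all }X\in\cO.
\end{equation}
The following observation controls how two such progressions can meet.

\begin{lem}\label{lem:key}
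Let $X,X'\in\cO$ and $n\in\Z$. If $k$ divides each of $c$, $c'$, $n-\tr X$ and $n-\tr X'$, then $k$ divides
$$
R(d,d'):=(d-d')(dd'-\Delta).
$$
\end{lem}

\begin{proof}
Mod $k$, we have $dn\equiv ad+d^2\equiv\Delta+d^2$, and likewise $d'n\equiv\Delta+d'^2$. Eliminating $n$ gives
$0\equiv d'(\Delta+d^2)-d(\Delta+d'^2)=R(d,d')$.
\end{proof}

Call $X\in\cO$ {\bf reduced} if $0<c<d$ and $d^2>|\Delta|$. Then
\begin{equation}\label{eq:Rnonzero}
R(d,d')\ne0\qquad\text{whenever $X,X'$ are reduced and $d\ne d'$.}
\end{equation}
If $X\in\cO$ and $W$ is a positive multiple of $P$, then $X\Lam_W\subset\cO$ consists of matrices congruent to $X$ mod $W$. It contains reduced matrices with $d$ arbitrarily large. Indeed, by \eqref{eq:moves} we can make $d\ne0$ with a power of $u(W)$, then make $c>0$ with a power of $v(W)$, and then apply a large power of $u(W)$.

\section{Technical Estimates}\label{sec:tech}

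\subsection{Counting}\

The power savings comes from the divergence of the harmonic series.

\begin{lem}\label{lem:count}
Fix $X_1\in\cO$ and a positive multiple $W$ of $P$. There is an $\eta\in(0,1)$ such that, for all large $T$, one can find a set $\cF_T\subset X_1\Lam_W$ of reduced matrices, with distinct bottom rows and with $d\le T$, satisfying
$$
\sum_{X\in\cF_T}\frac1d\ \gg\ T^\eta .
$$
\end{lem}

\begin{proof}
Fix a reduced $Y\in X_1\Lam_W$, with bottom row $(x_0,x_1)$, and an integer $H$ with $\sum_{k\le H}1/k\ge4W$. Let $j$ be the largest integer with $x_1(2WH)^{2j}\le T$. We take $\cF_T$ to consist of the products
$$
Y\,v(Wk_1)\,u(Wk_2)\cdots v(Wk_{2j-1})\,u(Wk_{2j}),\qquad 1\le k_i\le H .
$$
By \eqref{eq:moves}, such a product has bottom row $(x_{2j},x_{2j+1})$, where
$$
x_{i+1}=Wk_ix_i+x_{i-1}.
$$
Inductively, $x_i<x_{i+1}\le2Wk_ix_i$. So the product is reduced and has $d\le T$. Dividing $x_{i+1}$ by $x_i$ with remainder recovers $k_i$ and $x_{i-1}$, so different words give different bottom rows. Finally,
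$$
\sum_{X\in\cF_T}\frac1d\ \ge\ \frac1{x_1}\bigg(\sum_{k\le H}\frac1{2Wk}\bigg)^{2j}\ \ge\ \frac{2^{2j}}{x_1}\ \gg\ T^\eta,
$$
where $\eta:=\log2/\log(2WH)$.
\end{proof}

\subsection{The Sieve}\

We quote the simplest case of the fundamental lemma; see \cite[Fundamental Lemma 6.3]{IK} or \cite[Chapter 6]{FI}.

\begin{thm}\label{thm:FL}
Let $z\ge2$ and $\sigma\ge10$, and let $\mathcal P$ be a set of primes less than $z$. From $L$ consecutive integers, delete one residue class mod $p$ for each $p\in\mathcal P$. The number of integers remaining is
$$
\big(1+O(e^{-\sigma})\big)\,L\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)+O(z^\sigma),
$$
with absolute, effective implied constants.
\end{thm}

A positive integer is {\bf $z$-rough} if it has no prime factor less than $z$.

\begin{cor}\label{cor:sieve}
There is an absolute constant $C\ge1$ with the following property. If $z\ge2$, $k\ge1$, $\gcd(r,k)=1$ and $Q\ge kz^C$, then the number of $z$-rough $q\in(Q,2Q]$ with $q\equiv r\pmod k$ is $\gg Q/(k\log z)$. The implied constant is absolute.
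\end{cor}

\begin{proof}
Write $q=r+ky$, so that $y$ runs over $L\ge Q/(2k)\ge z^C/2$ consecutive integers. A prime dividing $k$ never divides $q$, and any other prime divides $q$ for exactly one class of $y$. The product in Theorem \ref{thm:FL} is $\gg1/\log z$, by Mertens' estimate. Fix $\sigma$ so that the factor $1+O(e^{-\sigma})$ is at least $1/2$, and then take $C$ large enough to absorb the term $O(z^\sigma)$.
\end{proof}

\subsection{Bad Primes}\

The primes dividing $h$ cannot always be sieved out of $c$. We show instead that their contribution can be kept bounded. For $c\ne0$, let $s(c)$ be the largest positive divisor of $c$ all of whose prime factors divide $h$.

\begin{lem}\label{lem:bad}
The class $\tr X_0+h\Z$ is covered by finitely many classes of the form $\tr X+h\,s(c)\Z$, with $X\in\cO$ and $c\ne0$.
\end{lem}

\begin{proof}
We first note that if $\gcd(\alpha,\beta,\kappa)=1$, then $\alpha x+\beta y+\kappa xy$ takes every value to every modulus. By the Chinese Remainder Theorem, it suffices to check this modulo a power of a prime $p$. If $p\nmid\alpha$, set $y=0$; if $p\nmid\beta$, set $x=0$; and otherwise set $x=1$. In each case what remains is linear in the other variable, with unit slope.

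For any $X\in\cO$, \eqref{eq:moves} gives
\begin{equation}\label{eq:bilinear}
\tr\big(Xv(Py)u(Px)\big)=\tr X+Pc\,x+Pb\,y+P^2d\,xy .
\end{equation}
Here $\gcd(Pc,Pb,P^2d)$ divides $P^2g=h$. So to any modulus, \eqref{eq:bilinear} takes every value in $\tr X+h\Z$.

Let $\omega\ge1$ be the number of primes dividing $h$. Fix reduced matrices $Y_0,\dots,Y_\omega\in X_0\Lam_h$ whose lower right entries $d_0,\dots,d_\omega$ are distinct. All have trace $\equiv\tr X_0\pmod h$. By \eqref{eq:Rnonzero},
$$
R:=\prod_{i<j}|R(d_i,d_j)|\ \ne\ 0 .
$$
Now let $n\equiv\tr X_0\pmod h$. For each $j$, choose integers $x_j,y_j$, depending only on $n$ mod $hR$, such that $Z_j:=Y_jv(Py_j)$ satisfies
$$
n\ \equiv\ \tr\big(Z_ju(Px_j)\big)\ =\ \tr Z_j+Pc_jx_j\pmod{hR}.
$$
Here $c_j$ is the lower left entry of $Z_j$; its lower right entry is still $d_j$.

Let $p\mid h$, and let $p^\ell\,\|\,R$ with $\ell\ge0$, so that $p^{\ell+1}\mid hR$. If $p^{\ell+1}$ divided both $c_i$ and $c_j$ with $i\ne j$, then Lemma \ref{lem:key}, applied to $Z_i$ and $Z_j$, would give $p^{\ell+1}\mid R$. So $p^{\ell+1}\mid c_j$ for at most one index $j$. There are $\omega$ primes and $\omega+1$ indices, whence some $j$ has $c_j\ne0$ and $s(c_j)\mid R$. The matrix $X=Z_ju(Px_j)$ has $c=c_j$ and $n\equiv\tr X\pmod{h\,s(c)}$. At most $hR$ such matrices are needed.
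\end{proof}

\section{Main Term Analysis}\label{sec:main}

By Lemma \ref{lem:bad}, Theorem \ref{thm:orbit} is reduced to the following.

\begin{thm}\label{thm:class}
Let $X_1\in\cO$ have lower left entry $c_1\ne0$, and put $s:=s(c_1)$ and $W:=hs$. Then $(\tr X_1+W\Z)\setminus\cT$ is negligible.
\end{thm}

We prove this here and in the next section. Every $X\in X_1\Lam_W$ is congruent to $X_1$ mod $hs$. Hence
$$
q_X:=c/s
$$
is an integer congruent to $c_1/s$ mod $h$. It is therefore coprime to $h$, and so to $W$. Since $\gcd(c,d)=g$ divides $h$, we even have
\begin{equation}\label{eq:coprime}
\gcd(q_X,hd)=1 .
\end{equation}
Also $\tr X\equiv\tr X_1\pmod W$, and $Pc$ divides $hc=Wq_X$. So by \eqref{eq:prog},
\begin{equation}\label{eq:criterion}
n\equiv\tr X_1\ (\mathrm{mod}\ W)\quad\text{and}\quad n\equiv\tr X\ (\mathrm{mod}\ q_X)
\qquad\Longrightarrow\qquad n\in\cT .
\end{equation}

Let $N$ be large. With $C$ as in Corollary \ref{cor:sieve}, set
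\begin{equation}\label{eq:params}
T:=N^{1/(6C+3)},\qquad z:=2T^3,\qquad Q:=hTz^C,
\end{equation}
so that $Q^2\ll N/T$. Take $\eta$ and $\cF_T\subset X_1\Lam_W$ from Lemma \ref{lem:count}. Our ensemble is
$$
\cS:=\big\{X=Yv(Wy)\ :\ Y\in\cF_T,\ y\in\Z,\ Q<q_X\le2Q,\ q_X\text{ is $z$-rough}\big\}.
$$
The matrix $X=Yv(Wy)$ has the same $d$ as $Y$, and
\begin{equation}\label{eq:qX}
q_X=q_Y+hdy .
\end{equation}
Since $Y$ is reduced, its lower left entry is the remainder of $sq_X$ on division by $d$. The members of $\cF_T$ have distinct bottom rows, so
\begin{equation}\label{eq:distinct}
\text{the pair $(q_X,d)$ determines $Y$ and $y$, and hence $X$.}
\end{equation}

Define the representation number and its expected value by
$$
\cR(n):=\#\{X\in\cS:n\equiv\tr X\ (\mathrm{mod}\ q_X)\},\qquad
\cM:=\sum_{X\in\cS}\frac1{q_X}.
$$
The main term $\cM$ does not depend on $n$, so there is no singular series to analyze.

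\begin{prop}\label{prop:main}
We have $\cM\gg T^\eta/\log T$.
\end{prop}

\begin{proof}
Fix $Y\in\cF_T$, with lower right entry $d\le T$. By \eqref{eq:coprime} and \eqref{eq:qX}, as $y$ varies, $q_X$ runs over a residue class coprime to its modulus $hd$. Since $Q\ge hdz^C$, Corollary \ref{cor:sieve} shows that $Y$ gives rise to $\gg Q/(d\log z)$ members of $\cS$. Each contributes at least $1/(2Q)$ to $\cM$, and by \eqref{eq:distinct} none arises twice. Now sum over $Y$ using Lemma \ref{lem:count}.
\end{proof}

\section{Error Term Analysis}\label{sec:error}

Write $X\sim X'$ if the classes $\tr X$ mod $q_X$ and $\tr X'$ mod $q_{X'}$ intersect. Their intersection is then a single class, of density $\gcd(q_X,q_{X'})/(q_Xq_{X'})$.

\begin{prop}\label{prop:pairs}
We have
$$
\sum_{\substack{X,X'\in\cS\\ X\sim X'}}\frac{\gcd(q_X,q_{X'})}{q_Xq_{X'}}\ \le\ \cM^2+O(\cM).
$$
\end{prop}

\begin{proof}
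We split the sum according to whether $d=d'$.

\smallskip\noindent
{\bf Case $d\ne d'$:} By Lemma \ref{lem:key}, $X\sim X'$ implies that $\gcd(q_X,q_{X'})$ divides $R(d,d')$. The entries $d,d'$ come from reduced matrices in $\cF_T$, so they lie in $(|\Delta|^{1/2},T]$. Thus
$$
0<|R(d,d')|<2T^3=z .
$$
But $q_X$ is $z$-rough, so $\gcd(q_X,q_{X'})=1$. These pairs contribute at most $\cM^2$.

\smallskip\noindent
{\bf Case $d=d'$:} Fix $X$. By \eqref{eq:distinct}, $X'$ is determined by $q'=q_{X'}$, and
$$
\sum_{Q<q'\le2Q}\frac{\gcd(q_X,q')}{q'}\ \le\ \sum_{k\mid q_X}\frac kQ\cdot\frac{2Q}k\ =\ 2\sum_{k\mid q_X}1 .
$$
For $N$ large, $q_X\le2Q\le z^{C+1}$. Being $z$-rough, $q_X$ has at most $C+1$ prime factors counted with multiplicity, and so at most $2^{C+1}$ divisors. Dividing by $q_X$ and summing over $X$, we see that these pairs contribute $O(\cM)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
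Take any $N$ consecutive integers, and let $J$ be the set of those congruent to $\tr X_1$ mod $W$. If $k$ is coprime to $W$, then each class mod $k$ contains $|J|/k+O(1)$ elements of $J$. All the $q_X$ are coprime to $W$. Together with Proposition \ref{prop:pairs}, this gives
\begin{align*}
\sum_{n\in J}\cR(n)&=|J|\,\cM+O(|\cS|),\\
\sum_{n\in J}\cR(n)^2&\le|J|\,\big(\cM^2+O(\cM)\big)+O(|\cS|^2).
\end{align*}
Since $|J|\le N$ and $|\cS|\le2Q\cM$, expanding the square yields
$$
\sum_{n\in J}\big(\cR(n)-\cM\big)^2\ \ll\ N\cM+Q^2\cM^2 .
$$
By \eqref{eq:criterion}, each $n\in J\setminus\cT$ has $\cR(n)=0$, and so contributes $\cM^2$ to the left side. By Proposition \ref{prop:main} and \eqref{eq:params}, we conclude that
$$
\#(J\setminus\cT)\ \ll\ \frac N\cM+Q^2\ \ll\ \frac{N\log T}{T^\eta}+\frac NT\ \ll\ N^{1-\Theta},
\qquad \Theta:=\frac{\eta}{6C+4}.
$$
So the exceptional set is negligible.
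\end{proof}

Every constant above is computable from $P$, $X_0$ and the absolute constants in Corollary \ref{cor:sieve}. This proves Theorem \ref{thm:orbit}, and with it Theorems \ref{thm:main2} and \ref{thm:main1}.

\end{document}
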